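\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\begin{document}
\title{\bfseries A converse to the Kautz--Singleton construction\\ of cover-free families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-3em}
\begin{abstract}
In an $r$-cover-free family, every member has a point outside the union of any $r$ other members. Since the 1980s, the exponential growth rate $R(r)$ of the largest such family has been known to lie between constant multiples of $1/r^2$ and $(\log r)/r^2$. Kautz and Singleton constructed cover-free families from packings, that is, from uniform families with small pairwise intersections. We prove a converse: every $r$-cover-free family can be replaced by a packing on the same points, at the cost of a factor $O(\log\log r)$ in $r$ and in the number of members. We also show that if $R(r)>K/r^2$, then there are $q$-ary codes whose rate is $\Omega(K/\log K)$ times the Gilbert--Varshamov rate. In particular, $R(r)=\Theta(1/r^2)$ unless the Gilbert--Varshamov rate can be exceeded by an unbounded factor.
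\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$, and let $\log$ be the natural logarithm. We call a family $\mathcal F$ of nonempty subsets of $[n]$ \emph{$r$-cover-free} if it takes more than $r$ members of $\mathcal F\setminus\{A\}$ to cover any $A\in\mathcal F$. These families were introduced by Kautz and Singleton~\cite{KS} and, independently, by Erd\H{o}s, Frankl and F\"uredi~\cite{EFF82,EFF85}. Up to a shift of $r$ by one, they are the nonadaptive group testing schemes that use $n$ tests to identify at most $r$ defectives among $|\mathcal F|$ items. Let $f(n,r)$ be the largest size of an $r$-cover-free family on $[n]$, and put
$$
R(r)=\limsup_{n\to\infty}\frac{\log f(n,r)}{n}.
$$

The point at which $f(n,r)$ first exceeds $n$ is now well understood. Huang and Liu~\cite{HL} proved that it is $(1+o(1))r^2$. Hu and Zhang~\cite{HZ} proved that it is at least $(r+1)^2$, with equality when $r+1$ is a prime power. The growth of $f(n,r)$ beyond this point is the main open problem of the subject; see~\cite[Section~1.2]{HMST} for a recent account. The best published bounds are
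\begin{equation}\label{eq:gap}
(1+o(1))\frac{(\log 2)^2}{r^2}\le R(r)\le(1+o(1))\frac{2\log r}{r^2}.
\end{equation}
The upper bound is due to D'yachkov and Rykov~\cite{DR}, and Ruszink\'o~\cite{Rus} and F\"uredi~\cite{Fur} gave combinatorial proofs with larger constants. A lower bound of order $r^{-2}$ appears in~\cite{EFF85}, and the constant above is from~\cite{DVPS}. The factor $\log r$ between the two sides has remained for forty years.

The standard source of cover-free families is a condition on pairs. For a real $s>0$, an \emph{$s$-packing of weight $w\ge1$} is a family of $w$-element sets, any two of which share fewer than $w/s$ points. Equivalently, it is a constant-weight code of large minimum distance. Let $P(n,s)$ be the largest size of an $s$-packing on $[n]$, over all weights, and put $R^*(s)=\limsup_{n\to\infty}n^{-1}\log P(n,s)$. Kautz and Singleton~\cite{KS} observed that an $r$-packing is $r$-cover-free, and they obtained packings from $q$-ary codes. Porat and Rothschild~\cite{PR} reached the order $r^{-2}$ constructively in this way, and Cheraghchi~\cite{Che} surveys the related reductions.

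Cover-freeness is a condition on $r+1$ sets, and it puts no useful bound on any single intersection. It might therefore allow much larger families than packings do. The closest earlier result in the converse direction is~\cite[Proposition~2.1]{EFF85}. With $t=\lceil w/r\rceil$, it bounds the size of a $w$-uniform $r$-cover-free family by $\binom nt/\binom{w-1}{t-1}$, whereas packings reach $\binom nt/\binom wt^2$. The ratio of these bounds is constant for fixed $w$. For $w$ of order $n/r$, however, it is $r^{\Theta(n/r^2)}$, which is the whole gap in~\eqref{eq:gap}.

Our first theorem shows that packings are nearly optimal for all $n$ and $r$. For $K\ge1$, define
$$
L_K=40+4\log_2\frac{\log r}{K},\qquad L=L_1=40+4\log_2\log r.
$$
We say that $\mathcal F$ \emph{shrinks to} a packing if the members of the packing are subsets of distinct members of $\mathcal F$.

\begin{theorem}\label{thm:packing}
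For all integers $r\ge100$ and $n\ge1$,
\begin{equation}\label{eq:main}
P(n,r)\le f(n,r)\le L\cdot P(n,r/L).
\end{equation}
Moreover, let $\mathcal F$ be an $r$-cover-free family on $[n]$ with $N\ge8n$ members, and suppose that $\log N\ge Kn/r^2$ for some $K\ge1$. Then $\mathcal F$ shrinks to an $(r/L_K)$-packing with at least $N/L_K$ members.
\end{theorem}

The loss $L_K$ is smaller for larger families, and it is bounded when $K$ has order $\log r$. Thus cover-free families and packings have the same power of the logarithm in their rates.

\begin{corollary}\label{cor:equiv}
As $r\to\infty$, the following statements hold.
\begin{enumerate}
\item[\rm(i)] $R(r)=o(r^{-2}\log r)$ if and only if $R^*(r)=o(r^{-2}\log r)$.
\item[\rm(ii)] For each $a\ge0$, $R(r)\le r^{-2}(\log r)^{a+o(1)}$ if and only if $R^*(r)\le r^{-2}(\log r)^{a+o(1)}$.
\end{enumerate}
\end{corollary}

Our second theorem passes to ordinary codes, and for $q$-ary codes it has no loss depending on $r$. Let $A_q(\ell,d)$ be the largest size of a code in $[q]^\ell$ with minimum Hamming distance at least $d$, and put $\alpha_q(\delta)=\limsup_{\ell\to\infty}\ell^{-1}\log A_q(\ell,\delta\ell)$. For $0<\delta<1-1/q$, the Gilbert--Varshamov bound~\cite{Gil,Var} states that $\alpha_q(\delta)\ge g_q(\delta)$, where
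\begin{equation}\label{eq:gv}
g_q(\delta)=(1-\delta)\log\bigl(q(1-\delta)\bigr)+\delta\log\frac{\delta}{1-1/q}>0.
\end{equation}

\begin{theorem}\label{thm:codes}
Let $r\ge10^4$ and $K\ge1$, and suppose that $R(r)>K/r^2$.
\begin{enumerate}
\item[\rm(i)] There are an integer $q=r^{1+o(1)}$ and $\delta\in(0,1-1/q)$, with $1-\delta=O(q^{-1}\log^2q)$, such that
$$
\alpha_q(\delta)\ge\frac{K}{256\log(64K)}\,g_q(\delta).
$$
\item[\rm(ii)] If $K'=K/L_K^2$ is at least $1$, then for $\delta=\frac12-\frac{3L_K}{2r}$,
$$
\alpha_2(\delta)\ge\frac{K'}{36\log(16K')}\,g_2(\delta).
$$
\end{enumerate}
\end{theorem}

Let $\gamma_q=\sup_{0<\delta<1-1/q}\alpha_q(\delta)/g_q(\delta)$ and $\gamma=\sup_{q\ge2}\gamma_q$. It is a well-known conjecture that $\gamma_2=1$. The codes of Tsfasman, Vl\u{a}du\c{t} and Zink~\cite{TVZ} show that $\gamma\ge2$. They give nothing in the range of $\delta$ in Theorem~\ref{thm:codes}(i), where we know of no construction that beats the Gilbert--Varshamov rate.

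\begin{corollary}\label{cor:conditional}
If $\gamma<\infty$, then $R(r)=\Theta(r^{-2})$. If $\gamma_2<\infty$, then $R(r)=O\bigl(r^{-2}(\log\log r)^2\bigr)$.
\end{corollary}

Theorems~\ref{thm:packing} and~\ref{thm:codes} are unconditional. However, we do not determine the order of $R(r)$ unconditionally, and we do not improve either side of~\eqref{eq:gap}. To our knowledge, it is open whether $\gamma_2$ is finite; see~\cite{MRRW} and, for recent progress on upper bounds, \cite{Barg}. Some statement about codes is unavoidable here. The construction in~\cite{KS} gives $R(r)\ge\alpha_q(\delta)/q$ for $q=4r$ and $\delta=1-1/(2r)$, and $g_q(\delta)=\Theta(1/r)$ for these parameters. Hence any proof that $R(r)=O(r^{-2})$ also proves that $\alpha_q(\delta)=O(g_q(\delta))$ there. Theorem~\ref{thm:codes} supplies the opposite implication, for a slightly wider range of distances.

In Section~\ref{sec:greedy}, we extract a packing from a cover-free family by trying to cover each member greedily. In Section~\ref{sec:codes}, we turn packings into $q$-ary and binary codes. Section~\ref{sec:main} combines these steps to prove the theorems and their corollaries.

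\section{A greedy covering lemma}\label{sec:greedy}

As in~\cite{HL,HZ}, we view cover-freeness as a lower bound on the number of traces $A\cap B$ needed to cover a member $A$. Our argument uses three classical ideas: the removal of large members~\cite{DR,Fur}, the counting of subsets that lie in only one member~\cite{EFF85}, and the analysis of greedy covers~\cite{Lov}. The first two confine the greedy process to $O(\log\log r)$ dyadic scales. The process must then slow down at one of these scales, and the set left uncovered at that moment meets every other member in few points.

We first choose the size of the subsets to be counted.

\begin{lemma}\label{lem:k}
Let $r\ge100$, $K\ge1$ and $8n\le N\le2^n$, and suppose that $\log N\ge Kn/r^2$. Then there is an integer $k\ge1$ such that
$$
\sum_{i=0}^k\binom ni\le\frac N4\qquad\text{and}\qquad k\ge\frac{Kn}{16r^2\log r}.
$$
\end{lemma}

\begin{proof}
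Take the largest $k$ satisfying the first inequality. Since $n+1\le N/4<2^n$, we have $1\le k<n$. By maximality,
$$
N<4\sum_{i=0}^{k+1}\binom ni\le4\Bigl(\frac{en}{k+1}\Bigr)^{k+1}\le\Bigl(\frac{en}{k}\Bigr)^{4k}.
$$
With $\Lambda=n/(kr^2)$, it follows that
$$
K\Lambda\le\frac{\log N}{k}\le4\log(e\Lambda r^2)\le16\log\max\{\Lambda,r\}.
$$
If $\Lambda>r$, then $\Lambda\le16\log\Lambda$, which is false for $\Lambda\ge100$. Hence $K\Lambda\le16\log r$, and this is the second inequality.
\end{proof}

The next lemma is used in both theorems. It allows a different demand $s_j$ at each scale, and only the sum of the demands is restricted.

\begin{lemma}\label{lem:greedy}
Let $r\ge100$ and $K\ge1$. Let $\mathcal F$ be an $r$-cover-free family on $[n]$ with $N\ge8n$ members, where $\log N\ge Kn/r^2$. Then $J=\lfloor L_K/4\rfloor$ is at least $1$. Furthermore, if real numbers $s_1,\ldots,s_J\ge1$ satisfy
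\begin{equation}\label{eq:budget}
s_1+\cdots+s_J\le r/4,
\end{equation}
then for some $j\in[J]$, the family $\mathcal F$ shrinks to an $s_j$-packing of weight $\lceil2^{2-j}n/r\rceil$ with at least $N/(2J)$ members.
\end{lemma}

\begin{proof}
Let $k$ be given by Lemma~\ref{lem:k}, and put $w_j=2^{2-j}n/r$ for each integer $j$. Since $L_K/4=\log_2(1024(\log r)/K)$, we have $2^J>512(\log r)/K$, and therefore
\begin{equation}\label{eq:lastscale}
w_J<\frac{Kn}{128\,r\log r}\le\frac{kr}{8}.
\end{equation}

Choose members $B_1,B_2,\ldots$ of $\mathcal F$ one at a time, each having more than $w_0=4n/r$ points outside the union of its predecessors, until no further choice is possible. Suppose that $h$ members are chosen, and let $Z$ be their union. Then $h<r/4$ and $h\le n\le N/8$. Moreover, $|A\setminus Z|\le w_0$ for every $A\in\mathcal F$.

Call $A\in\mathcal F\setminus\{B_1,\ldots,B_h\}$ \emph{ordinary} if each subset of $A$ with at most $k$ points lies in some other member. Every remaining member of $\mathcal F\setminus\{B_1,\ldots,B_h\}$ has a subset of at most $k$ points that lies in no other member. These subsets are distinct, so there are at most $N/4$ of them. Thus at least $N/2$ members are ordinary.

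Fix an ordinary member $A$, and let $S_0=A\setminus Z$. For $0\le i<\lfloor r/2\rfloor$, choose $B\in\mathcal F\setminus\{A\}$ with $|S_i\cap B|$ maximum, and let $S_{i+1}=S_i\setminus B$. We claim that
\begin{equation}\label{eq:range}
w_J<|S_i|\le w_0\qquad\text{for }0\le i\le\lfloor r/2\rfloor.
\end{equation}
The upper bound holds because $S_i\subseteq S_0$. For the lower bound, note that $A\setminus S_i$ is covered by at most $h+i\le3r/4$ other members. If $|S_i|\le k\lfloor r/4\rfloor$, then $S_i$ splits into at most $\lfloor r/4\rfloor$ parts of size at most $k$, and each part lies in another member. Then $A$ is covered by at most $r$ other members, which is impossible. Hence $|S_i|>k\lfloor r/4\rfloor\ge kr/8$, and~\eqref{eq:lastscale} gives the claim. In particular, $w_J<w_0$, so $J\ge1$.

For $j\in[J]$, let $t_j$ be the number of indices $i$ with $w_j<|S_i|\le2w_j$. By~\eqref{eq:range} and~\eqref{eq:budget},
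$$
\sum_{j=1}^Jt_j=\lfloor r/2\rfloor+1>\frac r2\ge\sum_{j=1}^J(s_j+1).
$$
So there is an index $j=j(A)$ with $t_j-1>s_j$. The $t_j$ sets counted by $t_j$ are consecutive in the sequence $S_0\supseteq S_1\supseteq\cdots$, and the $t_j-1$ steps between them remove fewer than $w_j$ points in total. One of these steps, say from $S_i$ to $S_{i+1}$, removes fewer than $w_j/s_j$ points. Since that step was greedy,
\begin{equation}\label{eq:slow}
|S_i\cap B|<w_j/s_j\qquad\text{for every }B\in\mathcal F\setminus\{A\}.
\end{equation}
As $|S_i|>w_j$, we may choose $A'\subseteq S_i$ with $|A'|=\lceil w_j\rceil$.

Some value $j$ equals $j(A)$ for at least $N/(2J)$ ordinary members $A$. For any two of these members $A$ and $B$, inequality~\eqref{eq:slow} gives $|A'\cap B'|<\lceil w_j\rceil/s_j$. Since $s_j\ge1$, the sets $A'$ are distinct, and they form the required packing.
\end{proof}

For small families we use the usual greedy construction of packings, as in~\cite{EFF85}. We include the proof to fix the constant.

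\begin{lemma}\label{lem:gv}
If $n\ge2$ and $s\ge1$, then $P(n,s)\ge\exp\bigl(n/(16s^2)\bigr)$.
\end{lemma}

\begin{proof}
The singletons form an $s$-packing, which suffices if $n<8s$. Otherwise, let $w=\lfloor n/(8s)\rfloor\ge n/(16s)$ and $t=\lceil w/s\rceil\le w$. The proportion of $w$-subsets of $[n]$ that meet a fixed $w$-subset in at least $t$ points is at most
$$
\binom wt\Bigl(\frac wn\Bigr)^t\le\Bigl(\frac{ews}{n}\Bigr)^t\le\Bigl(\frac e8\Bigr)^t\le e^{-t}.
$$
Every $w$-subset meets some member of a maximal $s$-packing of weight $w$ in at least $t$ points. Such a packing therefore has at least $e^t\ge\exp(n/(16s^2))$ members.
\end{proof}

\section{From packings to codes}\label{sec:codes}

A direct random encoding of a packing would guarantee only the Gilbert--Varshamov rate, because of the union bound over pairs. We avoid this by an encoding that creates no accidental agreements, but leaves a small proportion of each word blank. Only the blanks are then filled at random. The encoding is a variant of Broder's min-wise hashing~\cite{Bro} in which no point is used twice.

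\begin{lemma}\label{lem:blank}
Let $\mathcal P$ be a family of $M$ subsets of $[n]$, each of size $w\ge1$, and let $\ell=\lceil w/2\rceil$. Let $\lambda\ge0$, and let $q$ be a positive integer with $q\ge2\lambda n/w$. Then there are a subfamily $\mathcal P'$ with at least $M/2$ members and words $c(A)\in([q]\cup\{*\})^\ell$, $A\in\mathcal P'$, with the following properties.
\begin{enumerate}
\item[\rm(a)] Each word has at most $2e^{-\lambda}\ell$ entries equal to $*$.
\item[\rm(b)] For distinct $A,B\in\mathcal P'$, at most $|A\cap B|$ positions $i$ satisfy $c(A)_i=c(B)_i\ne*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose points $v_{i,a}\in[n]$, for $i\in[\ell]$ and $a\in[q]$, independently and uniformly. For each $A\in\mathcal P$, define $c(A)_1,\ldots,c(A)_\ell$ in this order. At position $i$, take the least $a$ such that $v_{i,a}$ lies in $A$ and has not yet been used by $A$. Put $c(A)_i=a$, and declare the point $v_{i,a}$ used by $A$. If there is no such $a$, put $c(A)_i=*$.

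If $c(A)_i=c(B)_i=a\ne*$, then $v_{i,a}\in A\cap B$. Different such positions give different points, since $A$ uses each point at most once. This proves (b) for every outcome.

Before position $i$, more than $w/2$ points of $A$ are unused, and the set of these points is independent of $v_{i,1},\ldots,v_{i,q}$. Hence
$$
\Pr[c(A)_i=*]\le\Bigl(1-\frac w{2n}\Bigr)^q\le e^{-\lambda}.
$$
By Markov's inequality, each word satisfies (a) with probability at least $1/2$. So for some outcome, at least $M/2$ words satisfy (a).
\end{proof}

We now fill the blanks, first over a large alphabet.

\begin{lemma}\label{lem:qary}
Let $s>4$, and suppose that there is an $s$-packing of weight $w$ on $[n]$ with $M\ge2$ members. Let $q$ be an integer with
$$
q\ge\max\Bigl\{12s,\ \frac{4sn\log M}{w^2}\Bigr\}.
$$
Then $A_q\bigl(\ell,(1-4/s)\ell\bigr)\ge M/2$, where $\ell=\lceil w/2\rceil$.
\end{lemma}

\begin{proof}
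Apply Lemma~\ref{lem:blank} with $\lambda=2s(\log M)/w$, and replace each $*$ by an independent uniform element of $[q]$. Fix two of the words. They agree in fewer than $w/s$ of the positions where neither had a blank. There are at most $4e^{-\lambda}\ell$ other positions, and the number $X$ of agreements in these is binomial with mean $\mu\le4e^{-\lambda}w/q$. We use the Chernoff bound $\Pr[X\ge x]\le(e\mu/x)^x$, valid for all $x>0$. Since $q>4es$, it gives
$$
\Pr[X\ge w/s]\le\Bigl(\frac{4es}{q}\,e^{-\lambda}\Bigr)^{w/s}\le e^{-\lambda w/s}=M^{-2}.
$$
There are fewer than $M^2$ pairs. Hence for some outcome, any two words agree in fewer than $2w/s\le4\ell/s<\ell$ positions. These words are distinct and form the required code.
\end{proof}

For binary codes, we use the standard concatenation with a Hadamard code. The variance contributed by the blanks is proportional to their number, so a logarithmic value of $\lambda$ is enough.

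\begin{lemma}\label{lem:binary}
Let $s>3$ and $G\ge1$, and suppose that there is an $s$-packing on $[n]$ with $M\ge2$ members, where $\log M\le Gn/s^2$. Then there is an integer $m$ with $n\le m\le4n\log(16G)$ such that
$$
A_2\Bigl(m,\Bigl(\frac12-\frac3{2s}\Bigr)m\Bigr)\ge\frac M2.
$$
\end{lemma}

\begin{proof}
Let $w$ be the weight of the packing, and let $\lambda=\log(16G)>1$. Choose a power of two $q$ with $2\lambda n/w\le q<4\lambda n/w$, and apply Lemma~\ref{lem:blank}. Put $m=q\ell$. Since $w/2\le\ell\le w$, we have $\lambda n\le m\le4\lambda n$.

Replace each symbol $a\in[q]$ by the $a$th row of a Hadamard matrix of order $q$, and replace each $*$ by an independent uniform vector in $\{-1,1\}^q$. This gives at least $M/2$ vectors in $\{-1,1\}^m$. Consider the inner product of two of them. A position where neither word had a blank contributes $q$ if the symbols agree, and $0$ otherwise. Such positions contribute less than $qw/s\le2m/s$ in total. The other positions contribute a sum $Y$ of at most $4e^{-\lambda}m$ independent uniform signs. By Hoeffding's inequality,
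$$
\Pr[Y\ge m/s]\le\exp\Bigl(-\frac{e^{\lambda}m}{8s^2}\Bigr)\le\exp\Bigl(-\frac{2Gn}{s^2}\Bigr)\le M^{-2}.
$$
Thus for some outcome, all pairwise inner products are less than $3m/s$. All pairwise Hamming distances then exceed $(1-3/s)m/2>0$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
We start with the second assertion. Let $J=\lfloor L_K/4\rfloor$. Lemma~\ref{lem:greedy} shows that $J\ge1$, so $4\le L_K\le L\le r$, where the last inequality holds for $r\ge100$. The numbers $s_1=\cdots=s_J=r/L_K$ are therefore at least $1$, and they satisfy~\eqref{eq:budget}. By Lemma~\ref{lem:greedy}, $\mathcal F$ shrinks to an $(r/L_K)$-packing with at least $N/(2J)\ge N/L_K$ members.

In an $r$-packing of weight $w$, any $r$ members cover fewer than $w$ points of another member. This gives the first inequality in~\eqref{eq:main}. For the second, let $N=f(n,r)$. If $N<8n$, then $N\le L\cdot P(n,r/L)$, because $L\ge8$ and the singletons form a packing. If $N\ge8n$ and $\log N<n/r^2$, then $n\ge2$, and Lemma~\ref{lem:gv} gives $N\le P(n,r/4)\le P(n,r/L)$. In the remaining case, the second assertion applies with $K=1$.
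\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
Inequality~\eqref{eq:main} gives $R^*(r)\le R(r)\le R^*(r/L)$. Since $R^*$ is nonincreasing, the asymptotic bounds in question hold for real arguments as soon as they hold for integers. Part (ii) follows because $L=(\log r)^{o(1)}$. The ``only if'' direction of (i) is also immediate.

For the other direction, suppose that $R(r)>\eta r^{-2}\log r$ for some $\eta>0$ and infinitely many $r$. For each sufficiently large such $r$, we apply Theorem~\ref{thm:packing} with $K=\eta\log r$ and infinitely many $n$. Here $L_K=40-4\log_2\eta$ does not depend on $r$, and we obtain $R^*(r/L_K)\ge\eta r^{-2}\log r$. Hence $R^*(r)$ is not $o(r^{-2}\log r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codes}]
Fix $r$ and $K$, and put $M=\lfloor\exp(Kn/r^2)\rfloor$. Since $R(r)>K/r^2$, there are infinitely many $n$ for which $M\ge2$ and $N=f(n,r)$ satisfies $N\ge8n$, $\log N\ge Kn/r^2$ and $N\ge LM$. We let $n$ tend to infinity through these values.

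For (i), let $J=\lfloor L_K/4\rfloor$. We choose the demands
$$
s_j=\frac r{8j^2},\qquad j\in[J].
$$
Their sum is less than $\pi^2r/48<r/4$, regardless of the number of scales. Since $r\ge10^4$ and $J\le\log_2(1024\log r)$, we have $r>32J^2$, so every $s_j$ exceeds $4$. Apply Lemma~\ref{lem:greedy}, and pass to a subsequence of $n$ on which the resulting index $j$ is constant. Write $s=s_j$. As $N/(2J)\ge N/L\ge M$, we obtain $s$-packings on $[n]$ with exactly $M$ members and weight $w=\lceil2^{2-j}n/r\rceil$.

Let
$$
q=\lceil3K4^js\rceil,\qquad\delta=1-\frac4s.
$$
Neither number depends on $n$. We have $12s\le q\le4K4^js$, so $0<\delta<1-1/q$. Also,
$$
\frac{4sn\log M}{w^2}\le4s\cdot\frac{Kn^2}{r^2}\cdot\frac{4^{j-2}r^2}{n^2}=\frac{K4^js}{4}\le q.
$$
Lemma~\ref{lem:qary} now gives $q$-ary codes of length $\ell=(1+o(1))2^{1-j}n/r$ with at least $M/2$ words and minimum distance at least $\delta\ell$. Consequently,
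$$
\alpha_q(\delta)\ge\frac{K2^{j-1}}{r}=\frac{K2^j}{16j^2s}.
$$
The second term in~\eqref{eq:gv} is negative, so
$$
g_q(\delta)\le\frac4s\log\frac{4q}{s}\le\frac4s\log(16K4^j)\le\frac{4j}{s}\log(64K).
$$
Since $2^j\ge j^3/4$ for every integer $j\ge1$, we conclude that
$$
\frac{\alpha_q(\delta)}{g_q(\delta)}\ge\frac{2^j}{j^3}\cdot\frac{K}{64\log(64K)}\ge\frac{K}{256\log(64K)}.
$$
It remains to check the ranges of $q$ and $\delta$. From $2^j\le2^J\le1024(\log r)/K$, we get $K4^j\le2^{20}\log^2r$. Hence $r/J^2\le q\le2^{19}r\log^2r$ and $q(1-\delta)=4q/s\le2^{24}\log^2r$. Thus $q=r^{1+o(1)}$ and $1-\delta=O(q^{-1}\log^2q)$, uniformly in $K$.

For (ii), let $s=r/L_K\ge r/L>3$, so that $\delta=\frac12-\frac3{2s}$. Theorem~\ref{thm:packing} gives $s$-packings on $[n]$ with exactly $M$ members, and $\log M\le Kn/r^2=K'n/s^2$. Applying Lemma~\ref{lem:binary} with $G=K'$ and letting $n\to\infty$, we obtain
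$$
\alpha_2(\delta)\ge\frac{K'}{4s^2\log(16K')}.
$$
Finally, the inequality $\log x\le x-1$ gives $g_2(\delta)\le(1-2\delta)^2=9/s^2$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conditional}]
It suffices to consider $r\ge10^4$. Suppose first that $\gamma<\infty$. If $K\ge1$ and $R(r)>K/r^2$, then $K/\log(64K)\le256\gamma$ by Theorem~\ref{thm:codes}(i). This bounds $K$ in terms of $\gamma$ alone, so $R(r)=O(r^{-2})$. Lemma~\ref{lem:gv} gives the matching bound $R(r)\ge1/(16r^2)$.

Now suppose that $\gamma_2<\infty$, and that $R(r)>xL^2/r^2$ for some $x\ge1$. For $K=xL^2$, we have $K'=K/L_K^2\ge x$. Theorem~\ref{thm:codes}(ii) gives $K'/\log(16K')\le36\gamma_2$, which bounds $K'$, and hence $x$, in terms of $\gamma_2$ alone. Therefore $R(r)=O(L^2/r^2)=O\bigl(r^{-2}(\log\log r)^2\bigr)$.
\end{proof}

\section*{Declaration on the Use of AI}

This paper, including its proofs, was written by an AI system.

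\begin{thebibliography}{99}
\small
\bibitem{Barg} A.~Barg, Comments on the recent improvements of the MRRW bounds, arXiv:2609.01860, 2026.
\bibitem{Bro} A.~Z. Broder, On the resemblance and containment of documents, in: \emph{Compression and Complexity of Sequences 1997}, IEEE, 21--29.
\bibitem{Che} M.~Cheraghchi, Coding-theoretic methods for sparse recovery, arXiv:1110.0279, 2011.
\bibitem{DR} A.~G. D'yachkov and V.~V. Rykov, Bounds on the length of disjunctive codes, \emph{Probl. Peredachi Inf.} 18(3) (1982), 7--13.
\bibitem{DVPS} A.~G. D'yachkov, I.~V. Vorobyev, N.~A. Polyanskii and V.~Yu. Shchukin, Bounds on the rate of disjunctive codes, \emph{Probl. Inf. Transm.} 50 (2014), 27--56.
\bibitem{EFF82} P.~Erd\H{o}s, P.~Frankl and Z.~F\"uredi, Families of finite sets in which no set is covered by the union of two others, \emph{J. Combin. Theory Ser. A} 33 (1982), 158--166.
\bibitem{EFF85} P.~Erd\H{o}s, P.~Frankl and Z.~F\"uredi, Families of finite sets in which no set is covered by the union of $r$ others, \emph{Israel J. Math.} 51 (1985), 79--89.
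\bibitem{Fur} Z.~F\"uredi, On $r$-cover-free families, \emph{J. Combin. Theory Ser. A} 73 (1996), 172--173.
\bibitem{Gil} E.~N. Gilbert, A comparison of signalling alphabets, \emph{Bell System Tech. J.} 31 (1952), 504--522.
\bibitem{HZ} Y.~Hu and L.~Zhang, A proof of the strong Erd\H{o}s--Frankl--F\"uredi cover-free conjecture, arXiv:2610.24442, 2026.
\bibitem{HL} X.~Huang and H.~Liu, The asymptotic Erd\H{o}s--Frankl--F\"uredi cover-free conjecture, arXiv:2610.22021, 2026.
\bibitem{HMST} Z.~Hunter, A.~Milojevi\'c, B.~Sudakov and I.~Tomon, Disjoint pairs in set systems and combinatorics of low rank matrices, arXiv:2411.13510, 2024.
\bibitem{KS} W.~H. Kautz and R.~C. Singleton, Nonrandom binary superimposed codes, \emph{IEEE Trans. Inform. Theory} 10 (1964), 363--377.
\bibitem{Lov} L.~Lov\'asz, On the ratio of optimal integral and fractional covers, \emph{Discrete Math.} 13 (1975), 383--390.
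\bibitem{MRRW} R.~J. McEliece, E.~R. Rodemich, H.~Rumsey and L.~R. Welch, New upper bounds on the rate of a code via the Delsarte--MacWilliams inequalities, \emph{IEEE Trans. Inform. Theory} 23 (1977), 157--166.
\bibitem{PR} E.~Porat and A.~Rothschild, Explicit nonadaptive combinatorial group testing schemes, \emph{IEEE Trans. Inform. Theory} 57 (2011), 7982--7989.
\bibitem{Rus} M.~Ruszink\'o, On the upper bound of the size of the $r$-cover-free families, \emph{J. Combin. Theory Ser. A} 66 (1994), 302--310.
\bibitem{TVZ} M.~A. Tsfasman, S.~G. Vl\u{a}du\c{t} and Th.~Zink, Modular curves, Shimura curves, and Goppa codes, better than Varshamov--Gilbert bound, \emph{Math. Nachr.} 109 (1982), 21--28.
\bibitem{Var} R.~R. Varshamov, Estimate of the number of signals in error correcting codes, \emph{Dokl. Akad. Nauk SSSR} 117 (1957), 739--741.
\end{thebibliography}

\end{document}
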